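\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\setenumerate[0]{label={\rm (\roman*)}, leftmargin=*}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}

\newcommand{\vac}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ghat}{\widehat{\g}}
\newcommand{\Sq}{\mathrm{S}^2\g}
\newcommand{\Ls}{L_{(2)}^{\mathrm{sym}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}
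\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof that Chayet--Garibaldi algebras arise from affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Medts and Olyslager showed that the Chayet--Garibaldi algebra of a Lie algebra $\g$ with trivial center and a non-degenerate invariant form can be found in degree two of the corresponding simple affine vertex algebra.

We give a short, self-contained proof, carried out entirely in the simple vertex algebra. It shows that the hypothesis on the center can be dropped, and it proves along the way that the Chayet--Garibaldi product is well defined.
\end{abstract}

\section{Introduction}

An algebraic group of type $E_8$ is the automorphism group of a commutative algebra on its irreducible representation of dimension $3875$ \cite{GG15}. Explicit models of this algebra, with a unit adjoined, are due to De Medts and Van Couwenberghe \cite{DMVC21} and to Chayet and Garibaldi \cite{CG21}. The second model is one of a family of algebras attached to simple Lie algebras.

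De Medts and Olyslager \cite{DMO} extended this family to algebras $A(\g,\kappa)$, where $\g$ is a Lie algebra with a non-degenerate invariant symmetric bilinear form $\kappa$. When $Z(\g)=0$, they identified $A(\g,\kappa)$ with a subspace of a simple affine vertex algebra. Desmet and Olyslager \cite{DO26} have since used this theorem to exhibit the Chayet--Garibaldi algebras as generalized Griess algebras. They quote it from \cite{DMO}, and we know of no other proof.

\medskip

We give a simpler proof of the theorem, in the following form. It contains the Main Theorem of \cite{DMO}, and it makes no assumption on $Z(\g)$.

\begin{maintheorem}
Let $k$ be a field with $\Char(k)\neq2$, and let $\kappa$ be a non-degenerate invariant symmetric bilinear form on a Lie algebra $\g$ over $k$. Let $L$ be the simple graded quotient of the affine vertex algebra $V_{\ghat}(1,0)$, and let $\Ls$ be the span of the vectors $a_{-1}b+b_{-1}a$ with $a,b\in L_{(1)}=\g$.

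Then $\Ls$ is closed under the product
\[ d\bullet e\coloneqq\tfrac12(d_1e+e_1d), \]
and the formula $\Phi(d)a\coloneqq2a_1d$ defines an algebra isomorphism $\Phi\colon\Ls\to A(\g,\kappa)$. The bilinear form $\tau$ of $A(\g,\kappa)$ satisfies
\[ d_3e=\tfrac12\,\tau\bigl(\Phi(d),\Phi(e)\bigr)\vac \qquad\text{for all } d,e\in\Ls. \]
\end{maintheorem}

The proof in \cite{DMO} takes place in the universal vertex algebra $V=V_{\ghat}(1,0)$. It builds a basis and a decomposition of $V_{(2)}$, and computes the products from a list of twelve identities. It then locates the kernel of the action of $V_{(2)}$ on $V_{(1)}$ by separating symmetric from skew-symmetric operators, which requires $Z(\g)=0$. Finally, it shows that this kernel generates a proper ideal, using a Poincar\'e--Birkhoff--Witt reordering and a result from \cite{JLM19} on the divided powers of the translation operator. That the product of $A(\g,\kappa)$ is well defined is taken from \cite{CG21}.

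We avoid these steps by two changes. First, we let the modes of $\g$ act on $\Ls$, instead of letting the degree two vectors act on $\g$. A single commutation then yields every identity we need, and the kernel of $\Phi$ visibly consists of singular vectors, whatever the center is. Second, we describe the ideal generated by singular vectors $d$ as the span of the products $d_nw$, with $d$ on the \emph{left}. This span is an ideal directly by the commutator and iterate formulas, so neither the translation operator nor a basis of $V$ is needed.

\medskip

Several ingredients are not new. The map $\theta$ below, and the use of the iterate formula and the Jacobi identity to compute the product, come from \cite{DMO}. The way of writing the product in Lemma~\ref{le:lie}\ref{it:star} goes back to \cite[\S4]{CG21}; see also \cite[\S2]{DMO}. The absence of singular vectors in a simple graded quotient (Lemma~\ref{le:singular}) is a known principle; for prime characteristic, see \cite[Lemmas~2.7 and~2.12]{JLM19}. Describing submodules and ideals as spans of single products is also a standard device; see \cite[\S4.5]{LL04}. We use none of these results without proof. We only take for granted the basic identities of vertex algebras and the construction of $V$, both recalled below.

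\paragraph*{Outline of the paper}
Section~\ref{se:CG} defines $A(\g,\kappa)$ and records two Lie algebra identities. Sections~\ref{se:VA} and~\ref{se:affine} recall what we need about vertex algebras and about $L$. Section~\ref{se:proof} contains the proof of the Main Theorem.

\section{The Chayet--Garibaldi algebras}\label{se:CG}

\begin{assumption}\label{ass}
Throughout, $k$ is a field with $\Char(k)\neq2$, and $\g$ is a Lie algebra over $k$, of any dimension. We fix a non-degenerate symmetric bilinear form $\kappa=\langle\cdot,\cdot\rangle$ on $\g$ such that $\langle[a,b],c\rangle=\langle a,[b,c]\rangle$ for all $a,b,c\in\g$.
\end{assumption}

We write the elements of the symmetric square $\Sq$ as sums of products $ab$. Since $2$ is invertible, the squares $aa$ span $\Sq$, and any expression that is quadratic in $a$ defines a linear map on $\Sq$. Each $a\in\g$ acts on $\Sq$ by
\[ \partial_a(bc)\coloneqq[a,b]c+b[a,c]. \]

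\begin{definition}[{\cite[\S\S3--5]{CG21}, \cite[\S2]{DMO}}]\label{def:A}
Define a linear map $S\colon\Sq\to\End(\g)$ and a commutative bilinear product $*$ on $\Sq$ by
\begin{align*}
S(aa)b&\coloneqq[a,[a,b]]+2\langle a,b\rangle a,\\
aa*bb&\coloneqq a[b,[b,a]]+b[a,[a,b]]+[a,b][a,b]+2\langle a,b\rangle ab.
\end{align*}
The \emph{Chayet--Garibaldi algebra} $A(\g,\kappa)$ is the space $\im S$, with the product $\diamond$ and the symmetric bilinear form $\tau$ determined by
\begin{align*}
S(aa)\diamond S(bb)&\coloneqq S(aa*bb),\\
\tau\bigl(S(aa),S(bb)\bigr)&\coloneqq\tfrac12\langle S(aa)b,b\rangle=\langle a,b\rangle^2-\tfrac12\langle[a,b],[a,b]\rangle.
\end{align*}
\end{definition}

As $S$ need not be injective, it is not obvious that $\diamond$ and $\tau$ are well defined. We do not assume this; it will follow from the proof of Theorem~\ref{th:main}.

\begin{lemma}\label{le:lie}
For all $a,b\in\g$, we have
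\begin{enumerate}
\item\label{it:star} $aa*bb=\tfrac12\partial_a^2(bb)+ac$, where $c=S(bb)a$;
\item\label{it:jacobi} $[a,S(bb)a]+[b,S(aa)b]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{it:star}, add $\tfrac12\partial_a^2(bb)=[a,b][a,b]+b[a,[a,b]]$ and $ac=a[b,[b,a]]+2\langle a,b\rangle ab$. In \ref{it:jacobi}, the terms containing $\langle a,b\rangle$ cancel. With $x=[a,b]$, what remains is $[b,[a,x]]-[a,[b,x]]=-[x,x]=0$.
\end{proof}

\section{Vertex algebras}\label{se:VA}

A vertex algebra is a vector space $W$ with a vector $\vac\neq0$ and bilinear products $(u,v)\mapsto u_nv$ for $n\in\ZZ$, subject to the axioms in \cite[\S4]{Bor86}; see also \cite[\S3.1]{LL04} and \cite[\S2]{LM18}. The operators $u_n$ are called the \emph{modes} of $u$. We only use the following properties. For all $u,v\in W$, we have $u_nv=0$ for large $n$, and
\[ \vac_n=\delta_{n,-1}\Id,\qquad u_{-1}\vac=u,\qquad u_n\vac=0\quad(n\geq0). \]
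Moreover, the \emph{commutator formula} and the \emph{iterate formula} hold for all $m,n\in\ZZ$:
\begin{align}
u_mv_n-v_nu_m&=\sum_{i\geq0}\binom mi(u_iv)_{m+n-i},\label{eq:comm}\\
(u_mv)_n&=\sum_{i\geq0}(-1)^i\binom mi\bigl(u_{m-i}v_{n+i}-(-1)^mv_{m+n-i}u_i\bigr).\label{eq:iter}
\end{align}
On any given vector, only finitely many terms of these sums are non-zero.

\begin{definition}
Let $W$ be a vertex algebra.
\begin{enumerate}
\item A subspace $J$ is a \emph{left ideal} if $W_nJ\subseteq J$ for all $n$, and a \emph{right ideal} if $J_nW\subseteq J$ for all $n$. It is an \emph{ideal} if it is both.
\item We call $W$ \emph{$\NN$-graded} if $W=\bigoplus_{r\geq0}W_{(r)}$ with $\vac\in W_{(0)}$, and $u_nW_{(s)}\subseteq W_{(r+s-n-1)}$ for all $u\in W_{(r)}$. Here $W_{(r)}=0$ for $r<0$.
\end{enumerate}
\end{definition}

\section{The simple affine vertex algebra}\label{se:affine}

The affine Lie algebra $\ghat$ is spanned by elements $a(n)=a\otimes t^n$, for $a\in\g$ and $n\in\ZZ$, and a central element $\mathbf k$, with
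\[ [a(m),b(n)]=[a,b](m+n)+m\delta_{m+n,0}\langle a,b\rangle\mathbf k. \]
Let $V=V_{\ghat}(1,0)$ be the $\ghat$-module generated by a vector $\vac$, subject to $\mathbf k\vac=\vac$ and $a(n)\vac=0$ for $n\geq0$. It has a unique vertex algebra structure with vacuum vector $\vac$ in which the $n$-th mode of $a(-1)\vac$ is $a(n)$; see \cite[\S6.2]{LL04} and \cite[Proposition~3.3]{LM18}. This vertex algebra is $\NN$-graded, and $V_{(r)}$ is spanned by the \emph{monomials}
\begin{equation}\label{eq:monomials}
a^{(1)}(-m_1)\dotsm a^{(s)}(-m_s)\vac,\qquad a^{(i)}\in\g,\quad m_i\geq1,\quad m_1+\dots+m_s=r.
\end{equation}
In particular, $V_{(0)}=k\vac$, so the sum of all proper graded ideals of $V$ is again proper.

\begin{definition}
Let $L$ be the quotient of $V$ by this maximal graded ideal. Thus $L_{(0)}=k\vac\neq0$, and the only graded ideals of $L$ are $0$ and $L$.
\end{definition}

From now on we work in $L$. For $a\in\g$, we also write $a$ for the image of $a(-1)\vac$ in $L_{(1)}$. Then $a_n=a(n)$, so
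\begin{equation}\label{eq:aff}
a_mb_n-b_na_m=[a,b]_{m+n}+m\delta_{m+n,0}\langle a,b\rangle\Id
\end{equation}
for all $a,b\in\g$. Taking $n=-1$ and applying this to $\vac$ gives
\begin{equation}\label{eq:low}
a_0b=[a,b],\qquad a_1b=\langle a,b\rangle\vac,\qquad a_{-1}b-b_{-1}a=[a,b]_{-2}\vac.
\end{equation}
The map $\g\to L_{(1)}$ is onto by \eqref{eq:monomials}. It is injective by the second of these identities, because $\kappa$ is non-degenerate. We may therefore identify $L_{(1)}$ with $\g$.

\section{Identifying $\Ls$ with $A(\g,\kappa)$}\label{se:proof}

The proof has three steps.
\begin{enumerate}[itemsep=0ex]
\item We compute how the modes $a_n$ with $n\geq0$ act on $\Ls$ (Lemma~\ref{le:modes}).
\item We read off the product and the bilinear form (Proposition~\ref{pr:products}).
\item We show that $L$ has no singular vectors of positive degree (Lemma~\ref{le:singular}).
\end{enumerate}

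\begin{definition}
Let $\theta\colon\Sq\to\Ls$ be the surjective linear map given by
\[ \theta(ab)\coloneqq\tfrac14(a_{-1}b+b_{-1}a). \]
In particular, $\theta(aa)=\tfrac12a_{-1}a$.
\end{definition}

\begin{lemma}\label{le:modes}
For all $a\in\g$ and $p\in\Sq$, we have
\[ a_0\theta(p)=\theta(\partial_ap),\qquad a_1\theta(p)=\tfrac12S(p)a,\qquad a_n\theta(p)=0\quad(n\geq2). \]
\end{lemma}
\begin{proof}
We may assume that $p=bb$. By \eqref{eq:aff},
\[ 2a_n\theta(bb)=a_nb_{-1}b=b_{-1}a_nb+[a,b]_{n-1}b+\delta_{n,1}\langle a,b\rangle b. \]
We evaluate the right hand side with \eqref{eq:low}. For $n=0$, it is $4\theta(b[a,b])=2\theta(\partial_a(bb))$. For $n=1$, it is $[[a,b],b]+2\langle a,b\rangle b=S(bb)a$. For $n=2$, it is $\langle[a,b],b\rangle\vac=0$. For $n>2$, it has negative degree and vanishes.
\end{proof}

\begin{proposition}\label{pr:products}
For all $a,b\in\g$, we have
\[ \theta(aa)\bullet\theta(bb)=\theta(aa*bb)\qquad\text{and}\qquad\theta(aa)_3\theta(bb)=\tfrac14\langle S(aa)b,b\rangle\vac. \]
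\end{proposition}
\begin{proof}
The iterate formula \eqref{eq:iter} with $m=-1$ reads
\[ \theta(aa)_n=\tfrac12\sum_{i\geq0}\bigl(a_{-1-i}a_{n+i}+a_{n-1-i}a_i\bigr). \]
By Lemma~\ref{le:modes}, the space $\Ls$ is stable under $a_0$ and is killed by $a_j$ for $j\geq2$. On this space, we therefore have
\[ \theta(aa)_1=\tfrac12a_0a_0+a_{-1}a_1\qquad\text{and}\qquad\theta(aa)_3=\tfrac12a_1a_1. \]
Put $c=S(bb)a$, so that $a_1\theta(bb)=\tfrac12c$. Then $\theta(aa)_3\theta(bb)=\tfrac14\langle a,S(bb)a\rangle\vac$. This is the second claim, since the expression is symmetric in $a$ and $b$ (Definition~\ref{def:A}).

Next, \eqref{eq:low} gives $\tfrac12a_{-1}c=\theta(ac)+\tfrac14[a,c]_{-2}\vac$. By Lemma~\ref{le:lie}\ref{it:star},
\[ \theta(aa)_1\theta(bb)=\theta\bigl(\tfrac12\partial_a^2(bb)\bigr)+\tfrac12a_{-1}c=\theta(aa*bb)+\tfrac14[a,S(bb)a]_{-2}\vac. \]
When we interchange $a$ and $b$, the term $\theta(aa*bb)$ is unchanged, while the last term changes sign by Lemma~\ref{le:lie}\ref{it:jacobi}. Averaging proves the first claim.
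\end{proof}

\begin{lemma}\label{le:singular}
Let $r\geq1$, and let $K$ be the space of all $d\in L_{(r)}$ such that $a_nd=0$ for all $a\in\g$ and all $n\geq1$. Then $K=0$.
\end{lemma}
\begin{proof}
Let $a,b\in\g$ and $d\in K$. For $n\geq1$, we have $b_na_0d=a_0b_nd+[b,a]_nd=0$ by \eqref{eq:aff}, so $a_0d\in K$. The commutator formula \eqref{eq:comm} reduces to
\begin{equation}\label{eq:key}
a_md_n-d_na_m=(a_0d)_{m+n}\qquad\text{for all } m,n\in\ZZ.
\end{equation}
Consider the graded subspace
\[ J\coloneqq\operatorname{span}\{d_nw\mid d\in K,\ n\in\ZZ,\ w\in L\}. \]
It contains $K$, because $d=d_{-1}\vac$. It suffices to show that $J$ is a proper ideal, since this forces $J=0$.

\smallskip
\emph{$J$ is an ideal.} The vectors of $L$ all of whose modes preserve $J$ form a subspace, which is closed under all products by \eqref{eq:iter}. It contains $\vac$, and it contains $\g$ by \eqref{eq:key}. By \eqref{eq:monomials}, it is all of $L$, so $J$ is a left ideal. Now let $d\in K$ and $v,w\in L$. By \eqref{eq:iter}, $(d_mw)_nv$ is a linear combination of vectors $d_i(w_jv)$ and $w_j(d_iv)$. The former lie in $J$ by definition, and the latter because $J$ is a left ideal. Hence $J$ is also a right ideal.

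\smallskip
\emph{$J$ is proper.} Let $L_+\coloneqq\bigoplus_{s\geq1}L_{(s)}$. We show by induction on the length of a monomial $w$ that $d_nw\in L_+$ for all $d\in K$ and $n\in\ZZ$. The vector $d_n\vac$ is zero for $n\geq0$ and has degree at least $r$ for $n<0$. If $w=a_{-m}w'$ with $m\geq1$, then \eqref{eq:key} gives
\[ d_nw=a_{-m}(d_nw')-(a_0d)_{n-m}w'. \]
Both terms lie in $L_+$, by the induction hypothesis and because $a_{-m}$ raises degrees. Thus $J\subseteq L_+$.
\end{proof}

We can now prove the Main Theorem.

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass}, the space $\Ls$ is closed under $\bullet$, and the map $\Phi\colon\Ls\to\End(\g)$ given by $\Phi(d)a\coloneqq2a_1d$ is an algebra isomorphism from $(\Ls,\bullet)$ onto $A(\g,\kappa)$. Moreover, $d_3e=\tfrac12\tau(\Phi(d),\Phi(e))\vac$ for all $d,e\in\Ls$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:modes}, we have $\Phi\circ\theta=S$, so $\Phi$ has image $\im S$. If $\Phi(d)=0$, then $d$ is killed by every $a_1$. By Lemma~\ref{le:modes}, it is also killed by every $a_n$ with $n\geq2$, so $d=0$ by Lemma~\ref{le:singular}. Hence $\Phi$ is a linear bijection onto $\im S$, sending $\theta(p)$ to $S(p)$.

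The vectors $\theta(aa)$ span $\Ls$, so Proposition~\ref{pr:products} shows that $\Ls$ is closed under $\bullet$. Transport the product $\bullet$ and the form $(d,e)\mapsto2d_3e\in k\vac\cong k$ to $\im S$ along $\Phi$. By the same proposition, they send the pair $(S(aa),S(bb))$ to $S(aa*bb)$ and to $\tfrac12\langle S(aa)b,b\rangle$, respectively. These are the defining formulas for $\diamond$ and $\tau$. Therefore $\diamond$ and $\tau$ are well defined, and $\Phi$ has the stated properties.
\end{proof}

\begin{remark}
The hypothesis $Z(\g)=0$ is needed in \cite{DMO} because that proof tests all of $V_{(2)}$ by its first products with $\g$. For $0\neq z\in Z(\g)$, this test misses the vector $z_{-2}\vac$: we have $a_1z_{-2}\vac=[a,z]=0$ for all $a\in\g$, although $a_2z_{-2}\vac=2\langle a,z\rangle\vac$ is non-zero for some $a$. On $\Ls$, the modes $a_2$ vanish identically, so the difficulty does not arise.
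\end{remark}

\begin{remark}
Our $\tau$ is normalized as in \cite{DMO}. The computation in \S5 of the arXiv version of that paper gives the constant $1$ in place of our $\tfrac12$, owing to an extra factor $2$ in the evaluation of $(a_{-1}a)_3(b_{-1}b)$. Its Main Theorem allows the form to be rescaled and is not affected. As a check, take $\g=ka$ with $\langle a,a\rangle=1$. Then $\omega=\theta(aa)$ is the Heisenberg conformal vector of central charge $1$, so $\omega_3\omega=\tfrac12\vac$, whereas $\tau(S(aa),S(aa))=1$.
\end{remark}

\end{document}
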